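\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\title{{\bf On the enumeration of plane curves of any genus with tangency conditions along a smooth cubic}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\tN}{\widetilde{N}}

\begin{document}
\maketitle

\begin{abstract}
We count plane curves of any degree and any geometric genus having contacts of arbitrary orders, at specified or unspecified points, with a smooth cubic. The answer is an explicit recursion of Caporaso--Harris type, whose initial values satisfy the dispersionless KP hierarchy. It holds for every smooth cubic whenever there are at least two contacts, and more generally for a smooth anticanonical curve on a del Pezzo surface. With a single contact, the count is known to depend on the cubic in general.
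\end{abstract}

\section{Introduction}

Caporaso and Harris \cite{CH} counted the plane curves of given degree and genus which have prescribed contacts with a line, and Vakil \cite{Va} did the same for a conic. For a smooth cubic $E$, Cadman \cite{Ca} counted rational curves with contacts of order at most $2$. Cadman and Chen \cite{CC} then allowed contacts of any order, still for rational curves, provided that there are at least two contacts. Both papers rely on the fact that a rational curve cannot cover $E$. Here we remove the restriction on the genus.

We treat a del Pezzo surface $S$ with a smooth anticanonical curve $E$. Let $d$ be a curve class, and let $\alpha=(\alpha_1,\alpha_2,\ldots)$ and $\beta=(\beta_1,\beta_2,\ldots)\ne0$ be sequences of nonnegative integers with $\sum k(\alpha_k+\beta_k)=d\cdot E$. We write $N_{d,g}(\alpha,\beta)$ for the number of integral curves, other than $E$, of class $d$ and geometric genus $g$ which satisfy the following conditions. They pass through $g-1+|\beta|$ general points of $S$, and for each $k$ they have $\alpha_k$ contacts of order $k$ at specified general points of $E$ and $\beta_k$ further contacts of order $k$. Contacts are measured on the normalization. (For $\beta=0$ there would be no curves, by Abel's theorem.)

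\begin{thm}\label{th:main}
Let $g\ge0$ and $n=|\alpha|+|\beta|\ge2$. Then $N_{d,g}(\alpha,\beta)$ is finite and independent of $E$. It is computed by the recursion \eqref{eq:rec}, with the initial values \eqref{eq:tree}--\eqref{eq:local}, through equations \eqref{eq:log} and \eqref{eq:enum}. The curves counted meet $E$ in $n$ distinct points and are immersed away from $E$. They are smooth along $E$ if $n\ge3$, and nodal if $n\ge4$.

The same holds for $n=1$ if $S=\bP^2$, $d\ge3$ and $g>\binom{d-2}{2}$.
\end{thm}

The only inputs are ordinary genus $0$ Gromov--Witten invariants of $S$, which for the plane come from Kontsevich's recursion.

In the remaining cases with $n=1$, our formulas give a virtual count, and we do not determine the actual number of curves. The theorem as stated cannot extend to all of them. By Takahashi \cite[1.5]{Ta}, the number of rational cubics with a single contact is $72\cdot3+9\cdot2$ if $j(E)\ne0$, but $72\cdot3+9$ if $j(E)=0$. See \cite{Bo} for counts with multiplicities in genus $0$.

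Our tool is relative Gromov--Witten theory. Maulik and Pandharipande \cite{MP} showed that relative invariants are determined by the descendant invariants of the variety and of the divisor. For the present problem one also needs to know that the invariants count curves, although in positive genus the moduli spaces contain maps with components covering $E$. We prove this, and we find a recursion which uses no input of positive genus.

Several ingredients come from earlier work. Deriving a Caporaso--Harris formula by degeneration to the normal cone goes back to Ionel and Parker \cite{IP}. Ruled surfaces over an elliptic curve were studied in this spirit in \cite{CP,Bu,Bl,BC}. From Bujokas \cite{Bu} we take the idea of dividing the contacts into groups with prescribed linear equivalence classes; he found the terms, without the coefficients, of a recursion for $E\times\bP^1$. The genus $1$ multiplicity in Lemma \ref{th:local} is due to Blomme and Blomme--Carocci \cite{Bl,BC}. Theorem \ref{th:KP} extends, to any number of contacts, the known relations among two-point invariants, theta functions and quantum periods \cite{Gr,Yo,Jo}. For a related comparison of tangencies with descendants, see \cite{MS}.

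Section \ref{sec:def} recalls relative stable maps and describes their deformations by logarithmic differentials. Section \ref{sec:rec} gives a recursion which removes one point condition at a time. Section \ref{sec:base} finds its initial values, and section \ref{sec:enum} shows that the resulting numbers are enumerative.

\smallskip
\noindent{\bf Notation and Conventions}

The ground field is $\mathbb{C}$ and cohomology has rational coefficients. We put $|\alpha|=\sum\alpha_k$ and $\alpha!=\prod\alpha_k!$, and $e_k$ is the $k$th unit vector. The class of a point is $p$, and $\sigma(a)$ is the sum of the divisors of $a$. We set $\kappa=E^2$. For the plane, $\kappa=9$, $d\cdot E=3d$, and $d-aE$ means the degree $d-3a$.

\section{Deforming relative stable maps into $(S,E)$}\label{sec:def}

\subsection{Review of relative stable maps}

Let $N$ be the normal bundle of $E$ and let $\pi:Y=\bP(N\oplus\mathcal O)\to E$. The surface $Y$ has disjoint sections $E_0$ and $E_\infty$ with $\mathcal O_Y(E_\infty-E_0)=\pi^*N$. The expansion $S[h]=S\cup Y_1\cup\dots\cup Y_h$ is obtained by attaching $h$ copies of $Y$ in a chain, each along its $E_0$. We call its components \emph{levels}, with $S$ the lowest.

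Fix positive integers $\mu=(\mu_1,\dots,\mu_n)$ with sum $d\cdot E$. Li's stack $\Mbar_{g,m}(d,\mu)$ \cite{Li1,Li2} parametrizes maps $f:C\to S[h]$ from connected nodal curves of genus $g$, with $m$ interior markings and with contact markings $x_1,\dots,x_n$. The last copy of $E$ pulls back to $\sum\mu_ix_i$. The preimage of each double curve consists of \emph{relative nodes}, whose two branches go to adjacent levels and have the same contact order, called the weight. We call the other nodes \emph{ordinary}. A \emph{cylinder} is a rational component which covers a fiber of $\pi$ and has only two special points. Stability implies that no $Y_i$ contains only cylinders.

The stack is proper of virtual dimension $g-1+n+m$. Cap its virtual class with $p$ at each interior marking, and push forward by evaluation at the contact markings. This gives a class of complex dimension $g-1+n-m$ on $E^n$, whose Poincar\'e dual we denote by $\Omega^\circ_{d,g}(\mu;m)$.

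Let $\Omega_d(\mu;m)$ be the disconnected version, summed over all genera. It is the sum of the exterior products of the classes $\Omega^\circ$, over all set partitions of the contact markings, all distributions of $d$ and of the interior markings among the parts, and all genera. The empty curve gives $\Omega_0(\emptyset;0)=1$, and $\Omega_d(\emptyset;m)=0$ otherwise.

The same definitions apply to $Y$, with contact orders $\mu$ along $E_\infty$ and $\nu=(\nu_1,\dots,\nu_\ell)$ along $E_0$. The virtual dimension is then $g-1+n+\ell+m$. If a map to $Y$ has degree $a$ over $E$, its contact points satisfy
\begin{equation}\label{eq:abelY}
\textstyle\sum\mu_iz_i-\sum\nu_jz'_j\sim aN .
\end{equation}
Summing over the levels, we see that this persists for expanded targets, and that every map in $\Mbar_{g,m}(d,\mu)$ satisfies
\begin{equation}\label{eq:abel}
\textstyle\sum\mu_iz_i\sim d|_E .
\end{equation}

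For $w\in\bZ^n$, let $D_w\in H^2(E^n)$ be the pullback of $p$ under $z\mapsto\sum w_iz_i$. Choose $\gamma,\gamma'\in H^1(E)$ with $\gamma\gamma'=p$. Let $\gamma_i,\gamma_i',p_i$ be the pullbacks from the $i$th factor, and put $\gamma_w=\sum w_i\gamma_i$ and $\gamma'_w=\sum w_i\gamma'_i$. Then
\begin{equation}\label{eq:det}
D_w=\gamma_w\gamma'_w,\qquad
\int_{E^n}\prod_{s=1}^n\gamma_{v^s}\gamma'_{w^s}=\det(v^1,\dots,v^n)\det(w^1,\dots,w^n).
\end{equation}

\begin{lem}\label{th:abel}
Let $w\neq0$. A homology class pushed forward from a fiber of $z\mapsto\sum w_iz_i$ vanishes if its complex dimension is at least $n$, and is a multiple of $D_w$ if its dimension is $n-1$.
\end{lem}

\begin{proof}
The fiber is a finite union of translates of one abelian subvariety of codimension $1$.
\end{proof}

Finally, let $\cX$ be the blowup of $S\times\bA^1$ along $E\times0$. Its special fiber is $S\cup Y$, which meets the strict transform of $E\times\bA^1$ in $E_\infty$. We use the degeneration formula \cite{Li2} for this family of pairs, as in \cite{MP}. For insertions restricted from $H^*(\cX)$, possibly with cotangent classes at the interior markings, it says that the disconnected classes satisfy
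\begin{equation}\label{eq:degen}
\Omega^S(\mu)=\sum\frac{\nu_1\cdots\nu_\ell}{\ell!}\,\mathrm{pr}_*\bigl(\Omega^S(\nu)\cdot\Omega^Y(\mu,\nu)\bigr).
\end{equation}
Here $\mathrm{pr}:E^{n+\ell}\to E^n$ is the projection, and the sum is over all ordered tuples $\nu$ and all splittings of the curve class and the insertions. For a connected invariant of genus $g$, one keeps the terms which glue to a connected curve of genus $g$. The formula also computes absolute invariants of $S$, if $Y$ is taken relative to $E_0$ alone.

\subsection{Maps from smooth curves}\label{sec:smooth}

Let $\omega$ be a $2$-form on $S$ with a simple pole along $E$ and no other zeros or poles. Near $E$ there are analytic coordinates in which $E=\{v=0\}$ and $\omega=du\wedge dv/v$, and $du$ restricts to a global form $dz$ on $E$. On $Y$ we take $\omega=dz\wedge dv/v$, where $v$ is a fiber coordinate with a zero on $E_\infty$ and a pole on $E_0$.

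Consider a family of maps $f$ from smooth curves to $S$ or $Y$, with constant contact orders, over a smooth base $B$. For $\xi\in T_bB$, let a dot denote the derivative along a local lift of $\xi$ to the family of curves. The $1$-form
$$\phi_\xi=\omega(\dot f,df)$$
on the curve over $b$ does not depend on the lift (compare \cite[1.1]{Ta}). Away from the contact points it is regular, and it vanishes wherever $df$ does. At a contact point choose the local parameter $t$ so that $v=t^w$, where $w$ is the contact order, taken negative along $E_0$. Then
\begin{equation}\label{eq:res}
\phi_\xi=w\,\dot u\,\frac{dt}{t}.
\end{equation}
So the pole is at most simple, and the residue is $w\dot z$, where $\dot z$ is the velocity of the contact point in $E$.

Let $\cM^*\subset\Mbar_{g,0}(d,\mu)$ be the open substack where $h=0$, $C$ is smooth, and $f$ is an immersion away from $x=x_1+\dots+x_n$. For such a map, $T_C(-x)$ is a subbundle of $f^*T_S(-\log E)$. The deformation and obstruction spaces are $H^0$ and $H^1$ of the quotient \cite[\S2.8]{GV}, and $\omega$ identifies this quotient with $\omega_C(x)$. As $H^1(\omega_C(x))=0$, the stack $\cM^*$ is smooth of the expected dimension $g-1+n$, and $\phi$ identifies its tangent space with $H^0(\omega_C(x))$. The same reasoning applies to $Y$.

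The next argument follows \cite[\S2]{CH} and \cite[\S2]{CC}.

\begin{prop}\label{th:general}
Let $f$ be a general point of a component of $\cM^*$. Then $f$ is birational onto its image, unless $(g,n)=(0,2)$ and $f$ is a cyclic cover of a birational map, branched at its two contacts. The points $f(x_i)$ are distinct. The image is smooth along $E$ if $n\ge3$, and nodal if $n\ge4$.
\end{prop}

\begin{proof}
Suppose that $f$ is a cover of degree $c\ge2$ of a birational map $f'$ of genus $g'\le g$ with $n'\le n$ contacts. Away from the contacts, the cover is \'etale and $f'$ is an immersion. Each $f'$ has finitely many such covers, so these maps $f$ depend on at most $g'-1+n'$ parameters. Hence $g'=g$ and $n'=n$. The equality $2g-2+n=c(2g'-2+n')$ now gives $(g,n)=(0,2)$.

For $i\ne j$, some section of $\omega_C(x)$ has residue $1$ at $x_i$ and $-1$ at $x_j$. By \eqref{eq:res} it moves $f(x_i)$ and $f(x_j)$ with different velocities, so these points are distinct for general $f$.

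Since $\omega_C(x)$ has degree $2g-2+n$, its sections take arbitrary values on any subscheme of length at most $n-1$. If $df(x_i)=0$ along the component, then in \eqref{eq:res} the series $u$, and hence $\dot u$, has no linear term in $t$. This is impossible for $n\ge3$. If two branches at $y,y'\notin x$ remain tangent, then $\phi_\xi(y)=0$ implies $\phi_\xi(y')=0$. If three pairwise transverse branches at $y,y',y''$ remain concurrent, then $\phi_\xi(y)=\phi_\xi(y')=0$ implies $\phi_\xi(y'')=0$. Both are impossible for $n\ge4$.
\end{proof}

\subsection{Maps from nodal curves}

Call a family in $\Mbar_{g,0}(d,\mu)$ \emph{uniform} if its base $B$ is a smooth irreducible variety, its target is a fixed $S[h]$, and its source is glued from smooth families of connected curves along disjoint sections. Any family over a variety becomes uniform after shrinking the base and making an \'etale base change. By Noetherian induction, every constructible subset of $\Mbar_{g,0}(d,\mu)$ is the union of the images of finitely many uniform families.

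\begin{lem}\label{th:nodal}
In a uniform family, the forms $\phi_\xi$ on the components define a linear map
$$\phi:T_bB\to V:=H^0(C,\omega_C(x)),\qquad \dim V=g-1+n .$$
The form $\phi_\xi$ has no residue at an ordinary node. Its residue is $\mu_i\dot z_i$ at $x_i$, and $\pm w\dot z$ at a relative node of weight $w$ lying over $z\in E$.
\end{lem}

\begin{proof}
Apply \eqref{eq:res} on each component of the normalization. The two residues at a relative node are opposite, so the forms glue to a section of $\omega_C(x)$. The dimension of $V$ is given by Riemann--Roch, since $C$ is connected.
\end{proof}

\section{Intersection numbers on \boldmath$E^n$}\label{sec:rec}

We first compute the contributions of $Y$ to \eqref{eq:degen}. For completeness we include a proof of the third, which appears in \cite{Bl,BC}.

\begin{lem}\label{th:local}
The only nonzero connected classes of $(Y,E_0\cup E_\infty)$ with at most one point insertion are the following.
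\begin{enumerate}
\item A cylinder of degree $k$ with no insertion has $1/k$ times the class of the diagonal in $E^2$.
\item The same cover with one insertion has the class of a point of $E^2$.
\item In genus $1$ and degree $a\ge1$ over $E$, with one insertion and $\sum\mu_i-\sum\nu_j=a\kappa$, the class is $a^{n+\ell-1}\sigma(a)D_{(\mu,-\nu)}$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $c=n+\ell$. The class has dimension $g-1+c-m$, with $m\le1$. If $a=0$, then $c\ge2$, and the class is supported on the small diagonal for $m=0$ and on a point for $m=1$. This forces $(g,c)=(0,2)$. Such a cover has $k$ automorphisms, which permute the preimages of a general point simply transitively. This gives the first two cases.

If $a\ge1$, then $g\ge1$, and $c\ge1$ because $\kappa>0$. By \eqref{eq:abelY} and Lemma \ref{th:abel}, the class vanishes unless $g=m=1$, and then it equals $\lambda D_{(\mu,-\nu)}$ for some $\lambda$. Fix a general point $q\in Y$, and general positions in $E$ for all contacts but one, say of order $w$. The resulting invariant is $\lambda w^2$. Relation \eqref{eq:abelY} leaves finitely many positions for the last contact. Since $\sum\mu_i\ne\sum\nu_j$, the $c$ contact points and $\pi(q)$ are distinct in each case.

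The source of a solution has one component $C_1$ of genus $1$, which is \'etale over $E$. The rest consists of rational trees, each attached at one node and lying over one point of $E$. Such a tree carries at most one marking. Each of its components has at least two special points, and at least three if contracted. So it is a chain of cylinders ending in a contact marking. The interior marking therefore lies on $C_1$, which must map to $Y$ itself. Any further level would contain only cylinders. Hence the target is $Y$ and the source is $C_1$.

By section \ref{sec:smooth} the solutions are unobstructed, and by generic smoothness they are reduced. Take the interior marking and $\pi(q)$ as origins. There are $\sigma(a)$ isogenies $C_1\to E$ of degree $a$, and they have no automorphisms as pointed covers. There are $a^{c-1}$ lifts of the fixed contacts. There are then $w^2$ positions of the last marking for which the signed contact divisor is the divisor of a meromorphic section of the pullback of $N$. Passing through $q$ determines this section. Thus $\lambda=a^{c-1}\sigma(a)$.
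\end{proof}

Conditions of type $(\alpha,\beta)$ are not preserved by the degeneration, so we use a larger set of conditions. Divide the entries of $\mu$ into lists $P_1,\dots,P_r$, where $r\ge1$. We call these \emph{blocks}. A block may be empty, and entries in different positions are always regarded as distinct. We identify a block with the vector which agrees with $\mu$ on that block and is zero elsewhere.

\begin{defn}
$\displaystyle W_d^m(P_1,\dots,P_r)=\int_{E^n}\Omega_d(\mu;m)\,D_{P_1}\cdots D_{P_{r-1}}.$
\end{defn}

This is the virtual number of possibly disconnected curves through $m$ points for which the contact divisor of each block lies in a prescribed linear equivalence class.

The definition is symmetric in all $r$ blocks. Indeed, the locus \eqref{eq:abel} maps to the variety of $r$-tuples of line bundles of the appropriate degrees whose product is $\mathcal O_E(d)$. Omitting any one factor identifies that variety with $E^{r-1}$. So on the locus \eqref{eq:abel}, the product of any $r-1$ of the $D_{P_j}$ is the pullback of the class of a point. In particular, $W$ vanishes if $r\ge2$ and some block is empty.

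\begin{thm}\label{th:rec}
For $m\ge1$,
\begin{multline}\label{eq:rec}
W_d^m(P_1,\dots,P_r)=\sum_{j=1}^r\sum_{k\in P_j}\frac1k\,W_d^{m-1}\bigl(P_1,\dots,P_j\setminus k,\dots,P_r,(k)\bigr)\\
+\sum\frac{\nu_1\cdots\nu_\ell}{\ell!}\,a^{|J|+\ell-1}\sigma(a)\prod_{j\in J}k_j^2\cdot
W_{d-aE}^{m-1}\Bigl((P_j)_{j\notin J},\ \nu\cup\bigcup_{j\in J}(P_j\setminus k_j)\Bigr).
\end{multline}
The second sum is over integers $a\ge1$, nonempty subsets $J\subset\{1,\dots,r\}$, choices of one entry $k_j\in P_j$ for each $j\in J$, and ordered tuples $\nu=(\nu_1,\dots,\nu_\ell)$ of positive integers with $\ell\ge0$ and $\sum\nu_i=\sum_{j\in J}k_j-a\kappa$.
\end{thm}

\begin{proof}
Apply \eqref{eq:degen}, specializing one point to $Y$ and the others to $S$. The factor $1/k$ of an unmarked cylinder cancels its gluing weight, so such a cylinder acts as the identity on $H^*(E)$. By Lemma \ref{th:local},
\begin{multline*}
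\Omega_d(\mu;m)=\sum_i\mu_ip_i\,\Omega_d(\mu;m-1)\\
+\sum_{a,K,\nu}\frac{\nu_1\cdots\nu_\ell}{\ell!}a^{|K|+\ell-1}\sigma(a)\,
\mathrm{pr}_*\Bigl(D_{(K,-\nu)}\,\Omega_{d-aE}\bigl((\mu\setminus K)\cup\nu;m-1\bigr)\Bigr).
\end{multline*}
Here $K$ is the sublist of $\mu$ carried by the genus $1$ piece, and $|K|$ is its length. It is nonempty because $a\kappa>0$. Each term is supported on the locus \eqref{eq:abel}, so we may choose the omitted block separately for each term.

In the $i$th term of the first sum, omit the block containing $\mu_i$ and write $\mu_ip_i=D_{\mu_ie_i}/\mu_i$. This gives the first sum in \eqref{eq:rec}.

In a term of the second sum, let $J$ be the set of blocks which meet $K$, and omit some $j_0\in J$. We must push forward $D_{(K,-\nu)}\prod_{j\ne j_0}D_{P_j}$ along the factors of $E^{n+\ell}$ indexed by $K$.

Suppose that two entries $\mu_i,\mu_{i'}$ of $K$ lie in one block. Then our class is pulled back from the quotient of $E^{n+\ell}$ by the elliptic curve in the direction $\mu_{i'}e_i-\mu_ie_{i'}$. The projection contracts this curve, so the pushforward is zero.

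Otherwise $K$ consists of one entry $k_j$ from each block in $J$. The coordinate belonging to $k_{j_0}$ occurs only in $D_{(K,-\nu)}$, and integrating over it replaces that factor by $k_{j_0}^2$. After this, the coordinate belonging to any other $k_j$ occurs only in $D_{P_j}$, which is likewise replaced by $k_j^2$. The class that remains is $\prod_{j\notin J}D_{P_j}$. Its pairing with $\Omega_{d-aE}$ is the number in \eqref{eq:rec}, computed with the last block omitted.
\end{proof}

The first sum corresponds to the relation for rational curves in \cite{Ca,CC}. The second accounts for curves from which $E$ splits off with multiplicity $a$.

\section{Derivation of the initial values}\label{sec:base}

By \eqref{eq:abel} and Lemma \ref{th:abel}, we have $\Omega^\circ_{d,g}(\mu;0)=0$ for $g\ge1$, and
$$\Omega^\circ_{d,0}(\mu;0)=M_d(\mu)D_\mu$$
for a rational number $M_d(\mu)$. These are virtual versions of the numbers $M_d$ of \cite{CC}. Put $R_d(\mu)=\mu_1^2\cdots\mu_n^2M_d(\mu)$. We take both to be $0$ unless $\sum\mu_i=d\cdot E$.

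Given blocks $P_j$ and a set partition $\{\Lambda_1,\dots,\Lambda_c\}$ of the entries of $\mu$, form the bipartite graph whose vertices are the $P_j$ and the $\Lambda_i$. Each entry is an edge joining the two vertices which contain it.

\begin{prop}
We have
\begin{equation}\label{eq:tree}
W^0_d(P_1,\dots,P_r)=\sum_{\{\Lambda_i\}}\ \sum_{d_1+\dots+d_c=d}\ \prod_{i=1}^cR_{d_i}(\Lambda_i),
\end{equation}
where the first sum is over the set partitions whose graph is a tree.
\end{prop}

\begin{proof}
A partition contributes $\prod M_{d_i}(\Lambda_i)\int\prod_iD_{\Lambda_i}\prod_{j<r}D_{P_j}$. The integral vanishes unless $c+r-1=n$. In that case, by \eqref{eq:det}, it is $\prod\mu_i^2$ times the square of the determinant of the incidence matrix with one vertex deleted. For a bipartite graph this determinant is $\pm1$ if the graph is a tree, and $0$ otherwise.
\end{proof}

It remains to compute $R_d(\mu)$. Introduce the series
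$$F=\sum_{d}\sum_{n\ge1}\sum_{\mu}R_d(\mu)\,Q^d\,\frac{t_{\mu_1}\cdots t_{\mu_n}}{n!},\qquad
F_{jk}=\frac{\partial^2F}{\partial t_j\partial t_k},\qquad
\vartheta_k(x)=x^{-k}+\sum_{j\ge1}\frac{F_{kj}}{j}x^j,$$
where $x$ is now a formal variable. Let $\langle\tau_k(p)p^m\rangle_d$ be the absolute genus $0$ invariant of $S$ with $m+1$ point insertions, the first multiplied by $\psi^k$.

\begin{thm}\label{th:KP}
The series $F$ satisfies
\begin{equation}\label{eq:KP}
\sum_{j,k\ge1}\frac{F_{jk}}{jk}x^jy^k=-\log\Bigl(1-\sum_{j,k\ge1}\frac{F_{1,j+k-1}}{j+k-1}x^jy^k\Bigr).
\end{equation}
Moreover, at $t_2=t_3=\dots=0$ we have, for all $k\ge0$,
\begin{equation}\label{eq:period}
[x^0]\,\frac{\vartheta_1(x)^{k+2}}{(k+2)!}=\sum_{d\ne0}\sum_{m\ge0}\langle\tau_k(p)p^m\rangle_d\,Q^d\,\frac{t_1^m}{m!}.
\end{equation}
\end{thm}

Equation \eqref{eq:KP} is the Hirota form of the dispersionless KP hierarchy \cite{TT} for $-F$.

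\begin{proof}
A connected genus $0$ curve in $Y$ lies over one point of $E$. The moduli spaces of such curves are therefore bundles over $E$, and their virtual classes restrict to those of $\bP^1$ on the fibers. We use the genus $0$ case of \cite[Theorem 2]{OP}, with labeled contacts. Relative to two points of $\bP^1$, with $c$ contacts in all, $\langle\tau_{c-2}(p)\rangle=1$. Relative to one point, in degree $b$ with $\ell$ contacts, $\langle\tau_{b+\ell-2}(p)\rangle=1/b!$.

\emph{Step 1: a vanishing relation.} Push $\gamma$ forward from the strict transform of $E\times\bA^1$ to obtain $\tilde\gamma\in H^3(\cX)$. This class restricts to $[E_\infty]\pi^*\gamma$ on $Y$, and to zero on each copy of $S$, as $H^3(S)=0$. So the connected genus $0$ class of $(S,E)$ with the single insertion $\tau_1(\tilde\gamma)$ vanishes. We expand it by \eqref{eq:degen}.

If the marked piece in $Y$ has $c$ contacts, then its virtual class capped with $\psi\,[E_\infty]$ has dimension $c-2$. The pushforward to $E$ survives multiplication by $\gamma$ only for $c=3$, when it equals $[E]$. The marked piece thus contributes the class $\gamma$ on the small diagonal of $E^3$, and the other pieces in $Y$ are cylinders. The marked piece either joins two entries $\mu_s,\mu_{s'}$ into one, or cuts one entry $\mu_s$ into $a+b$. In the second case the curve in $S$ has two connected components, because the total genus is $0$. Hence
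\begin{multline*}
0=\sum_{s<s'}(\mu_s+\mu_{s'})M_d\bigl(\mu_s+\mu_{s'},\mu\setminus\{\mu_s,\mu_{s'}\}\bigr)\,D_\mu D_{e_s-e_{s'}}\gamma_s\\
+\frac12\sum_s\sum ab\,M_{d_1}(a,K_1)M_{d_2}(b,K_2)\,D_{ae_s+K_1}D_{be_s+K_2}\gamma_s .
\end{multline*}
The inner sum is over $a+b=\mu_s$ with $a,b\ge1$, over $d_1+d_2=d$, and over $K_1\sqcup K_2=\mu\setminus\mu_s$.

\emph{Step 2: proof of \eqref{eq:KP}.} Take $\mu=(i,j,k,\mu_4,\dots,\mu_n)$, multiply by $\gamma'_3p_4\cdots p_n$, and integrate. By \eqref{eq:det}, the class $D_vD_w\gamma_s$ gives $0$ if $s>3$. Otherwise it gives $(v\times w)_s(v\times w)_3$, where the cross product is formed from the first three coordinates. Up to exchanging the first two markings, and exchanging the two sides of a cut, the nonzero terms are listed below. We suppress the degrees and $\mu_4,\dots,\mu_n$.
$$
\begin{array}{l|c|c|l}
 & v & w & \text{contribution}\\\hline
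\text{join }1,2 & (i,j,k) & (1,-1,0) & -(i+j)^2k\,M(i+j,k)\\
\text{join }1,3 & (i,j,k) & (1,0,-1) & j^2(i+k)\,M(j,i+k)\\
\text{cut }3 & (i,0,a) & (0,j,b) & i^2a\,M(i,a)\cdot j^2b\,M(j,b)\\
\text{cut }1 & (a,j,0) & (b,0,k) & -j^2a\,M(j,a)\cdot b^2k\,M(b,k)
\end{array}
$$
Write $\theta_{i,a}=F_{ia}/a=[x^a]\vartheta_i$ for $a\ge1$. In terms of generating series, we have shown that
$$\theta_{j,i+k}+\theta_{i,j+k}+\sum_{a+b=k}\theta_{i,a}\theta_{j,b}
=\theta_{i+j,k}+\sum_{a+b=i}\theta_{j,a}\theta_{b,k}+\sum_{a+b=j}\theta_{i,a}\theta_{b,k}.$$
This says that the two Laurent series
$$\vartheta_i\vartheta_j\qquad\text{and}\qquad\vartheta_{i+j}+\sum_{a+b=i}\theta_{j,a}\vartheta_b+\sum_{a+b=j}\theta_{i,a}\vartheta_b$$
have the same coefficient of $x^k$ for every $k\ge1$. They also have the same polar part, so they differ by a constant in $x$. Thus the span of $1,\vartheta_1,\vartheta_2,\ldots$, over the ring of series in $Q$ and $t$, is closed under multiplication.

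Define the Faber polynomials $\Phi_k$ by $\log\bigl(y(\vartheta_1(y)-X)\bigr)=-\sum_{k\ge1}\Phi_k(X)y^k/k$. Substituting $X=\vartheta_1(x)$ and subtracting $\log(1-y/x)$ gives
$$\sum_{k\ge1}\bigl(\Phi_k(\vartheta_1(x))-x^{-k}\bigr)\frac{y^k}{k}
=-\log\frac{\vartheta_1(y)-\vartheta_1(x)}{y^{-1}-x^{-1}}
=-\log\Bigl(1-\sum_{j,k\ge1}\theta_{1,j+k-1}x^jy^k\Bigr).$$
So $\Phi_k(\vartheta_1)=x^{-k}+O(x)$. As this series lies in the span above, it equals $\vartheta_k$. This proves \eqref{eq:KP}.

\emph{Step 3: proof of \eqref{eq:period}.} Degenerate the absolute invariant, sending the $m+1$ points to distinct fibers of $Y$. No piece in $Y$ can pass through two of them. Consider a piece of degree $b$ over its fiber, with $\ell$ contacts along $E_0$. If it is unmarked, its class has dimension $b+\ell-1$ and is supported on the small diagonal. So $b=\ell=1$, and the piece imposes no condition on its contact point. If it carries $\tau_{k'}(p)$, its class vanishes unless $b+\ell=k'+2$, and is then $1/b!$ times the class of a point. In particular, each of the $m$ ordinary point insertions fixes one contact of order $1$.

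Since the glued curve is a tree, each piece in $S$ meets the piece carrying $\tau_k(p)$ exactly once, say with order $j$. Its class is a divisor class, so exactly one of its contacts must be left free. If it meets $e$ of the other marked fibers, then together with the gluing weight it contributes $jM_{d'}(j,1^{e+1})=R_{d'}(j,1^{e+1})/j$. The generating series of these numbers is $\theta_{1,j}$ at $t_2=t_3=\dots=0$. The right side of \eqref{eq:period} is therefore
$$\sum_{b+\ell=k+2}\frac1{b!\,\ell!}\sum_{j_1+\dots+j_\ell=b}\theta_{1,j_1}\cdots\theta_{1,j_\ell},$$
which is the left side.
\end{proof}

These equations determine $R_d(\mu)$ for $n\ge2$, by induction on $d\cdot E$. By \eqref{eq:KP},
$$R_d(j,k,\ldots)=\frac{jk}{j+k-1}R_d(1,j+k-1,\ldots)+(\text{products of numbers of lower degree}),$$
which reduces us to $\mu=(1,\dots,1,j)$ with at least two entries. These numbers are the coefficients of $\theta_{1,j}$ at $t_2=t_3=\dots=0$. They are found from \eqref{eq:period}, because $[x^0]\vartheta_1^{j+1}$ is $(j+1)\theta_{1,j}$ plus a polynomial in the $\theta_{1,i}$ with $i<j$. The right side of \eqref{eq:period} is obtained by the usual topological recursion from the primary genus $0$ invariants, which are computed in \cite{KM,GP}.

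For $n=1$ and $w=d\cdot E$, the number $R_d(w)$ is the degree of the virtual class. By \cite{Ga} for the plane, and by \cite{GGR} together with \cite{AMW} in general,
\begin{equation}\label{eq:local}
R_d(w)=(-1)^{w-1}w\,K_d ,
\end{equation}
where $K_d$ is the genus $0$ invariant of the total space of the canonical bundle. It is determined by the genus $0$ invariants of $S$ \cite{CG}. For the plane, $R_d(3d)=9,\ 135/4,\ 244,\ldots$.

All the numbers $W$ are now known, and we can return to connected curves. Given $(\alpha,\beta)$, let $\mu$ list the contact orders, with the $s=|\alpha|$ specified ones first. Put $m=g-1+|\beta|$ and
$$\tN_{d,g}(\alpha,\beta)=\frac1{\beta!}\int_{E^n}\Omega^\circ_{d,g}(\mu;m)\,p_1\cdots p_s .$$
Write $W^m_d(\alpha;\beta)$ for the number in which each specified contact is a block by itself and the unspecified contacts form the last block. Since $D_{ke_i}=k^2p_i$, the exponential formula gives
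\begin{equation}\label{eq:log}
\sum\tN_{d,g}(\alpha,\beta)\,Q^d\frac{y^{g-1+|\beta|}}{(g-1+|\beta|)!}\,\frac{\mathbf s^\alpha}{\alpha!}\,\mathbf u^\beta
=\log\sum\frac{W_d^m(\alpha;\beta)}{\prod_kk^{2\alpha_k}}\,Q^d\frac{y^m}{m!}\,\frac{\mathbf s^\alpha}{\alpha!}\,\frac{\mathbf u^\beta}{\beta!},
\end{equation}
where $\mathbf s$ and $\mathbf u$ are sequences of variables and the sum on the right has constant term $1$.

\smallskip
\noindent{\bf Example.} For the plane, $R_1(1,1,1)=1$, $R_1(1,2)=4$ and $R_1(3)=9$. One step of \eqref{eq:rec} gives
$$W_4^1((11),(1))=11^2\bigl(2R_1(1,2)+3R_1(3)\bigr)=11^2\cdot35 .$$
There are no disconnected contributions. By the next section, $35$ quartics of genus $1$ pass through a general point and have a specified contact of order $11$. In the same way, $N_{4,g}(e_{11},e_1)=26,35,13,1$ for $g=0,1,2,3$. The numbers of quartics tangent to $E$ at six unspecified points are $N_{4,g}(0,6e_2)=4608,1536,128$ for $g=1,2,3$. With no tangency conditions, the formulas return the known numbers $225$ and $87192$ of elliptic quartics and quintics.

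\section{Enumerativity of the relative invariants}\label{sec:enum}

The following result completes the proof of Theorem \ref{th:main}, since none of the formulas for $\tN$ depends on the choice of $E$.

\begin{thm}\label{th:enum}
Assume that $n\ge2$, or that $n=1$, $S=\bP^2$, $d\ge3$ and $g>\binom{d-2}2$. Then the curves counted by $N_{d,g}(\alpha,\beta)$ have the properties listed in Theorem \ref{th:main}, and
\begin{equation}\label{eq:enum}
\tN_{d,g}(\alpha,\beta)=
\begin{cases}
N_{d,g}(\alpha,\beta)&\text{if }(g,n)\ne(0,2),\\[2pt]
\sum_c c^{-|\alpha|}N_{d/c,0}(\alpha/c,\beta/c)&\text{if }(g,n)=(0,2).
\end{cases}
\end{equation}
Here $c$ runs over the positive integers dividing $d$ and both contact orders, and $(\alpha/c,\beta/c)$ is obtained by dividing the contact orders by $c$.
\end{thm}

The second case is solved for $N$ by M\"obius inversion. In genus $0$ the corresponding statement for twisted stable maps is in \cite{CC}.

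Keep the notation $s=|\alpha|$ and $m=g-1+|\beta|$, so that $m+s=g-1+n$. Call a uniform family \emph{dominant} if, for general $(q_1,\dots,q_m,z_1,\dots,z_s)\in S^m\times E^s$, some member passes through all the $q_j$ and sends $x_i$ to $z_i$ for $i\le s$.

\begin{lem}\label{th:dominant}
A general member $f:C\to S[h]$ of a dominant family has the following properties.
\begin{enumerate}
\item[(a)] The map $\phi:T_bB\to V$ is surjective.
\item[(b)] If a form in $V$ has no residue at any $x_i$, and vanishes on every noncontracted component in the level $S$, then it is zero.
\end{enumerate}
\end{lem}

\begin{proof}
Each $q_j$ lies off $E$, so it is in the image of a noncontracted component in $S$. Hence some fiber product over $B$ of $m$ such components of the normalized family, with repetitions allowed, dominates $S^m\times E^s$. At a general point $(b,y_1,\dots,y_m)$ of this product, the differential of the evaluation map is surjective, the $y_j$ are not special points, and $df(y_j)\ne0$.

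Compose that differential with the nonzero functionals $\omega(\,\cdot\,,df(y_j))$. By Lemma \ref{th:nodal}, it follows that
$$\xi\mapsto\bigl(\phi_\xi(y_1),\dots,\phi_\xi(y_m),\ \mathrm{res}_{x_1}\phi_\xi,\dots,\mathrm{res}_{x_s}\phi_\xi\bigr)$$
surjects onto a space of dimension $m+s=\dim V$. This map is $\phi$ followed by a linear map defined on $V$. So $\phi$ is surjective and the second map is injective, which gives (a) and (b).
\end{proof}

\begin{lem}\label{th:smooth}
Under the hypotheses of Theorem \ref{th:enum}, a general member of a dominant family lies in $\cM^*$.
\end{lem}

\begin{proof}
We use two kinds of elements of $V$. First, take a cycle in the dual graph, or a path joining two contact markings. Some form in $V$ has residues $\pm1$ along it, and no residue at any other node or marking. Second, for any subcurve $C'$, the sections of $\omega_{C'}$ extend by zero to elements of $V$.

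\emph{There are no ordinary nodes.} By (a) and Lemma \ref{th:nodal}, an ordinary node lies on no cycle and on no path between contact markings. So it cuts off a subcurve $C'$ with no markings. Taking degrees in \eqref{eq:abel} for $C'$, we find that its class in $S$ has intersection number $0$ with $E$. Since $E$ is ample, every noncontracted component of $C'$ covers a fiber of some $Y_i$. A highest such component would meet $E_\infty$ at a marking or at a relative node leading to a higher one, and both are impossible. So $C'$ is contracted. By stability it has positive arithmetic genus, and a nonzero section of $\omega_{C'}$ contradicts (b). It follows also that $C$ has no contracted components.

\emph{The part above $S$.} Suppose that $h\ge1$, and let $T$ be a connected component of $f^{-1}(Y_1\cup\dots\cup Y_h)$. By (b), $H^0(\omega_T)=0$. So $T$ is a tree of rational curves, lying over a single point $z_T\in E$ for each member of the family. Each of its components meets both $E_0$ and $E_\infty$. Thus $T$ has at least one marking, and at least one node joining it to the level $S$. Call such a node a \emph{root}.

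By (a) and Lemma \ref{th:nodal}, every form in $V$ has residue $\mu_i\dot z_T$ at each marking $x_i\in T$ and $\pm w\dot z_T$ at each root of weight $w$, for a single number $\dot z_T$. A path between two markings of $T$ would give residues $1$ and $-1$, which is impossible because the $\mu_i$ are positive. So $T$ has exactly one marking. If it also has only one root, it is a chain of cylinders. By stability, we may choose $T$ with at least two roots.

\emph{The case $n\ge2$.} Join the marking of $T$ to another marking by a path which leaves $T$ only once. The associated form has a nonzero residue at the marking of $T$, and no residue at one of the roots. This is a contradiction. Hence $h=0$ and $C$ is smooth. The bundle $\omega_C(x)$ has degree at least $2g$, so it has no base points. By (a), $df$ has no zeros away from $x$, and so $f\in\cM^*$.

\emph{The case $n=1$.} If $h\ge1$, then $T$ is unique, and $\dot z_T=0$ by the residue theorem. So no cycle passes through a root, and the dual graph is a tree. Let $C_1,\dots,C_\ell$ be the components in $S$, of genera $g_i$ and degrees $d_i$. Whatever the value of $h$, each $C_i$ has a single contact and $g=\sum g_i$. Moreover $\ell\ge2$ if $h\ge1$.

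Suppose that $g_i\ge1$. The restriction $V\to H^0(\omega_{C_i})$ is surjective, and $\omega_{C_i}$ has no base points. By (a), $f|_{C_i}$ lies in the stack $\cM^*$ for its own genus and degree, and $B$ dominates a component of that stack. By Proposition \ref{th:general}, $f|_{C_i}$ is birational onto its image. So $g_i\le\binom{d_i-1}2$ for all $i$. If $\ell\ge2$ this gives $g\le\binom{d-2}2$, contrary to the hypothesis. Hence $h=0$ and $C=C_1$, and $f\in\cM^*$ because $g\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:enum}]
Write the complement of $\cM^*$ in $\Mbar_{g,0}(d,\mu)$ as the union of the images of finitely many uniform families. By Lemma \ref{th:smooth}, none of them is dominant. A nowhere dense closed subset of $\cM^*$ has dimension less than $m+s$, so its members cannot satisfy general conditions either. Therefore every relative stable map which satisfies general conditions lies in $\cM^*$ and has the properties in Proposition \ref{th:general}. This applies in particular to the normalization of each curve counted by $N_{d,g}(\alpha,\beta)$.

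Now consider a general fiber of the evaluation map $\Mbar_{g,m}(d,\mu)\to S^m\times E^s$. Forgetting the interior markings sends it into $\cM^*$. No component is contracted in doing so, because the $q_j$ are distinct and lie off $E$. So the fiber lies in the open substack of maps in $\cM^*$ with $m$ extra markings, which is smooth of the expected dimension $2m+s$. By generic smoothness the fiber is finite and reduced. Thus $\beta!\,\tN_{d,g}(\alpha,\beta)$ is the number of its points, each divided by the order of its automorphism group. By a dimension count, the $q_j$ are smooth points of each image curve.

Each curve counted by $N_{d,g}(\alpha,\beta)$ gives exactly $\beta!$ points of the fiber, one for each labeling of its unspecified contacts, and they have no automorphisms. Other points occur only for $(g,n)=(0,2)$. They are the cyclic covers of degree $c\ge2$ of the curves counted by $N_{d/c,0}(\alpha/c,\beta/c)$. If $s=1$, then $m=0$ and such a cover has $c$ automorphisms. If $s=0$, then $m=1$, and the $c$ positions of the interior marking give one map with no automorphisms. This proves \eqref{eq:enum}.
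\end{proof}

\end{document}
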